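# A short proof of the main theorem of universal outlier hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** One of $M$ i.i.d. strings has a different law from the others, and neither law is known. Li, Nitinawarat and Veeravalli determined the error exponent of the generalized likelihood test for finding this string. They showed that the exponent is positive for every $M\ge3$ and tends to the optimum as $M\to\infty$. We give a short, self-contained proof of their theorem in full. Positivity and asymptotic optimality both come from one finite-sample bound, obtained by applying a one-line inequality twice. The method also allows $M$ to grow with the sample size, and it improves the bound on the gap to the optimal exponent from $O(M^{-1/2})$ to $O(M^{-1})$.

## 1. The theorem and what is new

Let $\mu\ne\pi$ be distributions with full support on an alphabet of $k$ letters. We observe $M\ge3$ independent strings of length $n$. Under $P_i$, string $i$ is i.i.d. $\mu$ and the others are i.i.d. $\pi$. A test $\delta$ guesses $i$. Its error is $e_n=\max_iP_i(\delta\ne i)$, and its exponent is $\lim_n-\frac1n\log e_n$.

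The *generalized likelihood (GL) test* scores each hypothesis by its likelihood, maximized over both unknown distributions. It outputs a hypothesis of highest score, breaking ties arbitrarily.

Let $D$ denote relative entropy. For distributions $a,b$, put
$$\rho(a,b)=\sum_u\sqrt{a(u)b(u)},\qquad B(a,b)=-\log\rho(a,b).$$
Abbreviate $\rho=\rho(\mu,\pi)<1$, $B=B(\mu,\pi)$ and $C=-\log\min_u\pi(u)$. For a tuple of distributions $q=(q_1,\dots,q_M)$, put
$$I(q)=D(q_1\|\mu)+\sum_{j\ge2}D(q_j\|\pi),\qquad U_i(q)=\sum_{j\ne i}D\Big(q_j\,\Big\|\,\tfrac1{M-1}\textstyle\sum_{l\ne i}q_l\Big).$$

**Theorem 1** (Li, Nitinawarat and Veeravalli [1, Theorems 1–3]).

**(a)** The exponent $\alpha_M$ of the GL test exists and equals
$$V_M=\min\{I(q):U_1(q)\ge U_2(q)\}.$$

**(b)** We have $\alpha_M>0$ for every $M\ge3$, and $\alpha_M\to2B$ as $M\to\infty$.

**(c)** We have
$$\alpha_M\ge L_M:=\min\Big\{2B(\mu,p):D(p\|\pi)\le\frac{2B+C}{M-1}\Big\}.$$
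The sequence $L_M$ is nondecreasing and tends to $2B$.

**(d)** No test has exponent greater than $2B$, even if it knows $\mu$ and $\pi$. The version of the GL test that knows $\pi$ attains $2B$ for every $M$.

**Previous work.** The proof in [1] is the only one I know. It uses Sanov's theorem to reach the optimization problem in (a) and then analyses that problem. Later papers on low-complexity tests [2] and sequential tests [3] quote the results of [1].

Geiger, Koch, Mihaljević and Toller [4] point out that this method fails when $M$ grows with $n$, because the subexponential factors grow too fast with $M$. They therefore study a different, mean-based test. It attains $2B$ when $M/n\to\infty$ and $\log M=o(n)$, even with $o(M)$ outliers.

**What is new.** The main contribution is a simpler proof of Theorem 1, given in Sections 2 and 3 and compared with the original in Section 4. It is built on the following bound.

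**Theorem 2.** For all $n\ge1$, $M\ge3$ and $0<\varepsilon<1$, the GL test satisfies
$$e_n\le M(Mn)^{3k}\,\max\Big\{(\rho+\varepsilon)^2,\ (1-\varepsilon^2/2)^{M-2}\Big\}^{n}.$$

Section 5 gives three by-products that are not needed for Theorem 1:

- The GL test itself attains $2B$ whenever $M\to\infty$ and $\log M=o(n)$.
- For all $\mu$ and $\pi$, we have $e^{-\alpha_M}\le e^{-2B}+2/(M-1)$.
- The same proof handles a known number of distinctly distributed outliers.

## 2. Upper bounds on the error

### Two one-line facts

For a string $w$ and a distribution $p$, let $p(w)=\prod_tp(w_t)$. This likelihood is maximized by the empirical distribution $\gamma_w$. Define the maximum likelihood and the *relative likelihood* by
$$\ell(w)=\gamma_w(w),\qquad p[w]=\frac{p(w)}{\ell(w)}=e^{-|w|D(\gamma_w\|p)}\in[0,1].$$

Strings of length $m$ have at most $(m+1)^k$ empirical distributions $\gamma$, and each satisfies $\sum_{|w|=m}\gamma(w)=1$. Hence
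$$\sum_{|w|=m}\ell(w)\le(m+1)^k.\tag{1}$$

For any distributions $a$ and $b$,
$$a[w]\,b[w]\le\rho(a,b)^{2|w|}.\tag{2}$$
Indeed, $g=\sqrt{ab}/\rho(a,b)$ is a distribution, and the left side equals $\rho(a,b)^{2|w|}g[w]^2$. If $\rho(a,b)=0$, both sides vanish.

### Proof of Theorem 2

Call the first two strings $x$ and $y$. Concatenate the other $K=M-2$ strings into one string $z$. Put $r=\gamma_{xz}$ and $s=\gamma_{yz}$.

Hypotheses 1 and 2 have scores $\ell(x)\ell(yz)$ and $\ell(y)\ell(xz)$. Dividing by $\ell(x)\ell(y)\ell(z)$ shows that hypothesis 2 ties or beats hypothesis 1 exactly on the event
$$E=\big\{\,s[y]\,s[z]\le r[x]\,r[z]\,\big\}.$$

Under $P_1$, the data have probability $R\,\ell(x)\ell(y)\ell(z)$, where
$$R=\mu[x]\,\pi[y]\,\pi[z].$$
An error requires some wrong hypothesis to tie or beat the true one. By symmetry, the union bound and (1),
$$e_n\le(M-1)P_1(E)\le M(Mn)^{3k}\max_ER.\tag{3}$$

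Since $s$ maximizes the likelihood of $yz$, we have $\pi[y]\pi[z]\le s[y]s[z]$. So on $E$,
$$R=\mu[x]\,\pi[y]\,\pi[z]\le\mu[x]\,r[x]\,r[z].$$
Every factor is at most 1. Dropping factors and applying (2), once to $x$ and once to $z$, gives
$$\boxed{\ R\le\mu[x]\,r[x]\le\rho(\mu,r)^{2n},\qquad R^2\le r[z]\,\pi[z]\le\rho(r,\pi)^{2Kn}.\ }\tag{4}$$

Thus $R$ is small unless $r$ is close to both $\mu$ and $\pi$. But by Cauchy–Schwarz,
$$\rho(\mu,r)-\rho=\langle\sqrt\mu,\sqrt r-\sqrt\pi\rangle\le\|\sqrt r-\sqrt\pi\|_2=\sqrt{2-2\rho(r,\pi)}.$$
So either $\rho(\mu,r)\le\rho+\varepsilon$ or $\rho(r,\pi)\le1-\varepsilon^2/2$. Now (3) and (4) give the theorem. ∎

### The bound $L_M$

Since $\ell(xz)\le\ell(z)$,
$$e^{-n(M-1)D(r\|\pi)}=\pi[xz]\ge\pi(x)\,\pi[z]\ge e^{-nC}R.\tag{5}$$
Consider a point of $E$. If $(M-1)D(r\|\pi)\le2B+C$, the first bound in (4) gives $R\le e^{-nL_M}$. Otherwise (5) gives $R\le e^{-2nB}\le e^{-nL_M}$, because $p=\pi$ is allowed in the definition of $L_M$. Therefore
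$$\max_ER\le e^{-nL_M}.\tag{6}$$

### Known $\pi$

If $\pi$ is known, hypothesis 2 ties or beats hypothesis 1 exactly when $\pi[y]\le\pi[x]$. Then $R\le\mu[x]\pi[x]\le\rho^{2n}$ by (2). Summing as in (3), this test has error at most
$$M(Mn)^{3k}e^{-2nB}.\tag{7}$$

## 3. Exact exponents

We use the standard change of measure. Fix a tuple $q$, and let $Q$ be the law under which the strings are independent and string $j$ is i.i.d. $q_j$. By the weak law of large numbers, $\frac1n\log(Q/P_1)\to I(q)$ in $Q$-probability. So for every $\eta>0$ and all events $A_n$,
$$P_1(A_n)\ge e^{-n(I(q)+\eta)}\big(Q(A_n)-o(1)\big).\tag{8}$$

**Proof of (d).** Take $g=\sqrt{\mu\pi}/\rho$ and $q=(g,g,\pi,\dots,\pi)$. Then
$$I(q)=\sum_u g(u)\log\frac{g(u)^2}{\mu(u)\pi(u)}=2B.$$
By symmetry, (8) also holds with $P_2$ in place of $P_1$. Every test satisfies $Q(\delta\ne1)+Q(\delta\ne2)\ge1$, so
$$2e_n\ge e^{-n(2B+\eta)}(1-o(1)).\tag{9}$$
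Together with (7), this proves (d).

**Proof of (a).** Define
$$G(a,c)=D(a\|p)+KD(c\|p),\qquad\text{where }p=\frac{a+Kc}{K+1}.$$
In terms of entropy, $G(a,c)=(K+1)H(p)-H(a)-KH(c)$. The function $G$ is continuous and nonnegative, and vanishes exactly when $a=c$. It is convex in $a$ because $D$ is jointly convex.

Since $r[x]r[z]=e^{-nG(\gamma_x,\gamma_z)}$ and $s[y]s[z]=e^{-nG(\gamma_y,\gamma_z)}$,
$$E=\{G(\gamma_x,\gamma_z)\le G(\gamma_y,\gamma_z)\}.$$
For a tuple $q$, let $c$ be the mean of $q_3,\dots,q_M$. Expanding in entropies gives
$$U_1(q)-U_2(q)=G(q_2,c)-G(q_1,c).$$
So $q$ is feasible in (a) exactly when $G(q_1,c)\le G(q_2,c)$.

On $E$, the tuple $q=(\gamma_x,\gamma_y,\gamma_z,\dots,\gamma_z)$ is therefore feasible, and $R=e^{-nI(q)}\le e^{-nV_M}$. By (3), $\liminf_n-\frac1n\log e_n\ge V_M$.

Conversely, suppose that $G(q_1,c)<G(q_2,c)$. By the law of large numbers, hypothesis 2 strictly beats hypothesis 1 with $Q$-probability tending to 1. Then (8) gives
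$$\limsup_n-\tfrac1n\log e_n\le I(q).$$
This bound extends to every feasible $q$ by continuity of $I$, because an arbitrarily small change makes an equality $G(q_1,c)=G(q_2,c)$ strict:

- If the common value is positive, move $q_1$ towards $c$. By convexity, this lowers $G(q_1,c)$.
- If the common value is zero, move $q_2$ away from $c$.

Hence the exponent exists and equals $V_M$, however ties are broken.

**Proof of (b).** Theorem 2 with $\varepsilon<1-\rho$ gives $\alpha_M>0$. Letting $M\to\infty$ and then $\varepsilon\to0$ gives $\liminf_M\alpha_M\ge2B$. Part (d) gives $\alpha_M\le2B$.

**Proof of (c).** Inequalities (3) and (6) give $\alpha_M\ge L_M$. The compact sets defining $L_M$ decrease to $\{\pi\}$, and $B(\mu,\cdot)$ is continuous. So $L_M$ is nondecreasing with limit $2B$.

This completes the proof of Theorem 1. ∎

## 4. Comparison with the original proof

In [1], parts (b) and (c) are reached through four steps.

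1. Sanov's theorem on the $M$-fold product alphabet gives the optimization problem in (a).
2. A compactness argument shows that its value is positive.
3. The exponent $2B$ for known distributions is computed from optimality of the maximum likelihood test, Sanov's theorem and strong Lagrangian duality.
4. That value is used to localize a minimizer of the problem in step 1. Three successive relaxations lead to $L_M$, and the limit in (b) is deduced from $L_M$.

Here the lower bounds on the exponent in (b) and (c) use only (1), (2) and Cauchy–Schwarz. They do not depend on the formula (a), on the converse (d), or on each other. Positivity and the limit come from the same inequality. No dual problem is solved, and no minimizer is analysed.

Section 3 also settles a point left implicit in [1]. Lemma 1 there states Sanov's limit for arbitrary closed sets, where in general a regularity condition is needed, and the proof counts all ties as errors. The perturbation in the proof of (a) deals with both matters.

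Several ingredients are old. Inequality (1) is the usual counting bound on Shtarkov's sum [5]. Inequality (8) is the argument behind Stein's lemma [6], and $G$ is Gutman's statistic [7]. Inequality (2) is the exponentiated form of $D(q\|a)+D(q\|b)\ge2B(a,b)$, which appears in [1, Lemma 2]. The first bound in (4) is the pointwise counterpart of a step in the proof of [1, Theorem 3].

The new steps are to pool the $M-2$ remaining strings before any counting, and to apply (2) a second time to the pooled string.

## 5. By-products

### Growing $M$

**Corollary 3.** If $M=M_n\to\infty$ and $\log M_n=o(n)$, the GL test has exponent $2B$.

*Proof.* The prefactor in Theorem 2 is $e^{o(n)}$, and for fixed $\varepsilon$ the maximum eventually equals $(\rho+\varepsilon)^2$. Letting $\varepsilon\to0$ gives the lower bound on the exponent. The converse (9) is uniform in $M$, because the likelihood ratios used there involve only the first two strings. ∎

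### The rate of convergence

The gap $2B-L_M$ has order $M^{-1/2}$. Indeed, the set defining $L_M$ is a neighbourhood of $\pi$ with radius of that order, and $B(\mu,\cdot)$ has nonzero gradient along the simplex at $\pi$. Keeping the factors dropped in (4) shows that the true gap $2B-\alpha_M$ is $O(1/M)$.

**Theorem 4.** For every $M\ge3$,
$$\rho^2\le e^{-\alpha_M}\le\rho^2+\frac2{M-1}.$$
In a bound valid for all $\mu$ and $\pi$, the constant 2 cannot be replaced by one smaller than $1/e$.

*Proof.* The left inequality is Theorem 1(d). For the right one, we first show that for distributions $a,b,d$ and an integer $m\ge1$,
$$\rho(a,b)^2\rho(b,d)^{2m}\le\frac{1+m\rho(a,d)^2}{m+1}.\tag{10}$$
Put $v=\rho(a,d)^2$ and $t=1-\rho(b,d)^2$. Split the unit vectors $\sqrt a$ and $\sqrt b$ into components parallel and orthogonal to $\sqrt d$. Two uses of Cauchy–Schwarz give
$$\rho(a,b)^2\le\Big(\sqrt{v(1-t)}+\sqrt{(1-v)t}\Big)^2\le\Big(v+\frac{1-v}{m+1}\Big)(1+mt).$$
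Since $(1+mt)(1-t)^m\le1$, inequality (10) follows.

Now let $N=M-1$ and $c=\gamma_z$. We have $\pi[y]\pi[z]=s[y]s[z]\,\pi[yz]$ and $c[z]=s[yz]=1$. So on $E$, by (2),
$$R\le\big(\mu[x]r[x]\big)\big(r[z]c[z]\big)\big(s[yz]\pi[yz]\big)\le\Big(\rho(\mu,r)^2\,\rho(r,c)^{2K}\,\rho(s,\pi)^{2N}\Big)^n.$$
Since $Kc\le Ns$ coordinatewise, $K\rho(\mu,c)^2\le N\rho(\mu,s)^2$. Applying (10) twice gives
$$R^{1/n}\le\Big(\frac1N+\rho(\mu,s)^2\Big)\rho(s,\pi)^{2N}\le\frac1N+\frac{1+N\rho^2}{N+1}\le\rho^2+\frac2N.$$
By (3), this proves the upper bound.

For the last claim, use three letters. Let $q_1$ and $q_2$ be the point masses at the first and second letters, and let $q_3=\dots=q_M$ be the point mass at the third. Then $U_1(q)=U_2(q)$, so $\alpha_M\le I(q)$. Let $\mu\to(1,0,0)$ and $\pi\to(0,1/N,K/N)$ through distributions of full support. Then $\rho\to0$, while
$$I(q)\to\log N+K\log(1+1/K)\le\log(eN).\qquad∎$$

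### Several outliers

Suppose there are exactly $T$ outliers, with $1\le T<M/2$. An outlier in position $i$ has law $\mu_i\ne\pi$, of full support. The GL test maximizes the likelihood over the typical law and over a separate law for each outlier. For a set $S$ of size $T$, put
$$I_S(q)=\sum_{i\in S}D(q_i\|\mu_i)+\sum_{j\notin S}D(q_j\|\pi),\qquad U_S(q)=\sum_{j\notin S}D\Big(q_j\,\Big\|\,\tfrac1{M-T}\textstyle\sum_{l\notin S}q_l\Big).$$
Let $\rho_*=\max_i\rho(\mu_i,\pi)$ and $\beta=-2\log\rho_*$.

**Proposition 5.** The exponent of the GL test is
$$\alpha=\min\{I_S(q):S\ne S',\ |S|=|S'|=T,\ U_S(q)\ge U_{S'}(q)\}.$$
For $0<\varepsilon<1$, it satisfies
$$\rho_*^2\le e^{-\alpha}\le\max\{(\rho_*+\varepsilon)^2,\ (1-\varepsilon^2/2)^{M-2T}\}$$
and
$$\alpha\ge\min_i\min\{2B(\mu_i,p):(M-T)D(p\|\pi)\le\beta+TC\}.$$

This recovers the exponent formula, positivity, lower bound and limit in [1, Theorems 9 and 10]. In place of $\beta$, the lower bound there uses the least Chernoff information between $\mu_i\times\pi$ and $\pi\times\mu_j$. Each such Chernoff information is at least $B(\mu_i,\pi)+B(\mu_j,\pi)\ge\beta$, so the bound above is at least as strong.

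*Proof.* Fix the true set $S$ and a competitor $S'$. The strings in $S\cap S'$ cancel from the comparison of scores and can be summed out. Call the strings in $S\setminus S'$ the $x_i$, and those in $S'\setminus S$ the $y_j$. Pool the $K\ge M-2T$ strings outside $S\cup S'$ into $z$. Let $r$ be the empirical distribution of all the strings outside $S'$.

If $S'$ ties or beats $S$, then as in Section 2,
$$R:=\pi[z]\prod_i\mu_i[x_i]\prod_j\pi[y_j]\le r[z]\prod_i\mu_i[x_i]\,r[x_i].$$
For any $i\in S\setminus S'$, the bounds (4) and (5) become
$$R\le\rho(\mu_i,r)^{2n},\qquad R\le\rho(r,\pi)^{Kn},\qquad R\le e^{nTC-n(M-T)D(r\|\pi)}.$$
Summing with (1) costs a factor polynomial in $n$. The two case distinctions of Section 2 then give both lower bounds on $\alpha$.

For the formula, let the first argument of $G$ be a list $a_1,\dots,a_d$, where $d=|S\setminus S'|$, and put
$$G(a,c)=\sum_lD(a_l\|p)+KD(c\|p),\qquad p=\frac{\sum_la_l+Kc}{M-T}.$$
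This function is continuous and convex in $a$, and it vanishes only when every $a_l$ equals $c$. If $c$ is the mean of the $q_j$ outside $S\cup S'$, then
$$U_S(q)-U_{S'}(q)=G(q_{S'\setminus S},c)-G(q_{S\setminus S'},c).$$
The proof of Theorem 1(a) now applies, with $q_i=\mu_i$ for $i\in S\cap S'$ in the identity $R=e^{-nI_S(q)}$.

Finally, take $i\in S$, and let $S'$ be $S$ with $i$ replaced by some $j\notin S$. Set $q_i=q_j=\sqrt{\mu_i\pi}/\rho(\mu_i,\pi)$ and give all other coordinates their true laws. This tuple is feasible, and $I_S(q)=2B(\mu_i,\pi)$. Minimizing over $i$ gives $\alpha\le\beta$. ∎
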